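\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\newtheorem*{MAIN}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{setup}{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\gHOD}{\mathrm{gHOD}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\bv}[1]{\llbracket #1\rrbracket}
\newcommand{\s}{\subseteq}
\renewcommand{\restriction}{\mathbin\upharpoonright}

\title[HOD-supercompactness and a homogeneous Radin forcing]
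{HOD-supercompactness and a homogeneous Radin forcing without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jakob, Kaplan and Poveda proved that the HOD hypothesis is consistent with the
first HOD-supercompact cardinal carrying a club of cardinals that are measurable
in HOD. We give a short proof. Their iteration is replaced by a single forcing,
the regular open algebra of a topology on a monoid of finitely supported maps on
the ordinals. The Prikry property comes from two relations in this monoid, and
homogeneity comes from left multiplication.
\end{abstract}

\maketitle

\section{Introduction}

G\"odel's class $\HOD$ of hereditarily ordinal definable sets is an inner model
of ZFC whose distance from $V$ is easily changed by forcing. Large cardinals
limit this freedom. The following dichotomy was found by Woodin for extendible
cardinals and extended by Goldberg to strongly compact ones.

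\begin{theorem*}[HOD dichotomy, \cite{Woo10}, {\cite[Corollary~2.9]{Gol24}}]
If $\delta$ is strongly compact, then one of the following holds:
\begin{enumerate}
\item every singular cardinal $\lambda>\delta$ is singular in $\HOD$, and
$\lambda^{+\HOD}=\lambda^+$;
\item all sufficiently large regular cardinals are measurable in $\HOD$.
\end{enumerate}
\end{theorem*}

Woodin's \emph{HOD hypothesis} selects the first alternative. Since there are
strongly compact cardinals below an extendible cardinal $\kappa$, the hypothesis
then prevents $\kappa$ from carrying a club of $\HOD$-regular cardinals. Woodin
also isolated a weakening of extendibility, \emph{$\HOD$-supercompactness},
which suffices for much of his analysis of $\HOD$ above $\kappa$. Goldberg and
Poveda asked what it implies below $\kappa$.

\begin{question*}[{\cite[Question~4]{GOP24}}]
Under the $\HOD$ hypothesis, can a $\HOD$-supercompact cardinal carry a club of
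$\HOD$-regular cardinals?
\end{question*}

Jakob, Kaplan and Poveda \cite{JKP26} showed that it can. We give a new proof of
their theorem.

\begin{MAIN}
Let $\kappa$ be supercompact. There is a generic extension in which the $\HOD$
hypothesis holds, $\kappa$ is the first $\HOD$-supercompact cardinal, and some
club $C\s\kappa$ consists of cardinals that are measurable in $\HOD$. The
extension preserves all cardinals of the ground model, provided that this model
satisfies either $\GCH$ or $V=\gHOD$.
\end{MAIN}

The proviso is implicit in \cite{JKP26}. The proof there begins by passing to a
model of both $\GCH$ and $V=\gHOD$, and it is the cardinals of that model that
are shown to be preserved. Over an arbitrary ground model the preliminary step
of forcing $\GCH$ may collapse cardinals, there as well as here. As in
\cite{JKP26}, a stronger hypothesis makes the members of $C$ supercompact in
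$\HOD$ (Remark~\ref{rem:supercompact}).

\smallskip

Radin forcing \cite{Rad82} adds a club of former measurable cardinals and can
preserve supercompactness. But it is not homogeneous: the singular limit points
of the club can be recognized by their change of cofinality. Our variant is
easiest to describe in terms of colourings. At first, every ordinal
$\leq\kappa$ has a colour of its own. In a \emph{move}, a cardinal $\alpha$ that
carries measures passes its current colour to some $\beta<\alpha$. A set of
colourings is \emph{open} if, from each of its members, almost every move stays
in the set. We force with the regular open sets, and the club consists of the
ordinals that receive the colour of $\kappa$.

If only the ordinals with the colour of $\kappa$ could move, this would in
essence be Radin forcing. Letting all of them move makes the forcing
homogeneous, for an algebraic reason. Colourings form a monoid in which moves
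are right multiplications, so left multiplications respect the topology.

No result of \cite{JKP26} is used. Beyond textbook material we quote only
Laver's guessing function, the fact that $\GCH$ can be forced while preserving
supercompactness, and the dichotomy above. The last is needed only to see that
$\kappa$ is the \emph{first} $\HOD$-supercompact cardinal. The sources of the
ideas are discussed in \S\ref{sec:relation}.

\smallskip

Section~\ref{sec:prelim} prepares the ground model and chooses the measures.
Section~\ref{sec:forcing} defines the forcing and shows that it preserves
cardinals and adds the club. Section~\ref{sec:hom} proves homogeneity, and
Section~\ref{sec:sc} proves $\HOD$-supercompactness and the Main Theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notations and conventions}
A \emph{measure} on $\alpha$ is a normal, nonprincipal, $\alpha$-complete
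ultrafilter on $\alpha$. A \emph{$\theta$-supercompactness embedding} for
$\kappa$ is an elementary $j\colon V\to M$ with critical point $\kappa$ such
that $j(\kappa)>\theta$ and ${}^\theta M\s M$. If $\theta$ is a beth fixed
point, then $V_\theta\s M$ and $j\restriction V_\theta\in M$. For these notions
see \cite{Kan09}.

\subsection{HOD}

\begin{definition}[Woodin \cite{Woo10}]
A cardinal $\kappa$ is \emph{$\HOD$-supercompact} if for every $\lambda$ there
is a $\lambda$-supercompactness embedding $j\colon V\to M$ for $\kappa$ with
$\HOD^M\cap V_\lambda=\HOD\cap V_\lambda$.

A regular cardinal $\lambda>\omega$ is \emph{$\omega$-strongly measurable in
$\HOD$} if for some $\eta$ with $(2^\eta)^{\HOD}<\lambda$, no partition of
$S^\lambda_\omega=\{\xi<\lambda\mid\mathrm{cf}(\xi)=\omega\}$ into $\eta$
stationary sets belongs to $\HOD$. The \emph{$\HOD$ hypothesis} says that a
proper class of regular cardinals are not $\omega$-strongly measurable in
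$\HOD$.
\end{definition}

The axiom $V=\gHOD$ of \cite{FHR15} says that $V\s\HOD^{V[G]}$ for every
set-generic extension $V[G]$. It is obtained by a standard preparation, which
combines McAloon's coding \cite{McA71} with Silver's lifting argument; compare
\cite{Men76,Rei07}. We recall the proof in order to record that no cardinals
are collapsed. For the facts on Easton iterations used in it, see \cite{Cum10}.

\begin{lemma}\label{lem:prep}
Assume $\GCH$. There is a cardinal-preserving class forcing extension in which
$V=\gHOD$ holds and every supercompact cardinal of the ground model remains
supercompact.
\end{lemma}

\begin{proof}
Let $\gamma_\xi=\aleph_{\omega\cdot\xi+2}$. Iterate with Easton support, using
at stage $\xi$ the lottery sum of the trivial poset and
$\mathrm{Add}(\gamma_\xi,\gamma_\xi^{++})$. The initial segment $\dP_\xi$ has
size less than $\gamma_\xi$, and size $\xi$ if $\xi$ is inaccessible. The poset
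$\dP_{\xi+1}$ is $\gamma_\xi^+$-cc and has size $\gamma_\xi^{++}$. The iteration
from stage $\xi$ on is $\gamma_\xi$-directed closed. Thus, for each regular
$\nu$, the iteration factors as a $\nu^+$-cc forcing followed by a
$\nu^+$-closed one. Hence it preserves ZFC and cardinals.

In the extension, $\GCH$ holds at $\gamma_\xi$ exactly when the trivial poset
was chosen at stage $\xi$. By density, every set of ordinals is coded in this
pattern at arbitrarily high places. Set forcing does not affect a tail of the
pattern, so $V=\gHOD$ holds.

Let $\kappa$ be supercompact, $\xi>\kappa$ and $\nu=\gamma_\xi^{++}$. Let
$j\colon V\to M$ be a $\nu$-supercompactness embedding and $G\s\dP_{\xi+1}$ be
generic. Then $j(\dP_{\xi+1})=\dP_{\xi+1}*\dot{\mathbb R}$, where $\mathbb R$ is
$\nu^+$-directed closed in $M[G]$ and hence in $V[G]$. For $p\in G$, the first
part of $j(p)$ is $p\restriction\kappa\in G$. The second parts form a directed
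subset of $\mathbb R$ of size at most $\nu$. After forcing below a lower bound
for them, we can lift $j$ and derive a normal fine measure on
$\mathcal P_\kappa(\gamma_\xi)^{V[G]}$. This measure has size at most $\nu$, so
it lies in $V[G]$ by the closure of $\mathbb R$. The later stages are
$\nu^+$-closed and do not disturb it.
\end{proof}

\subsection{Forcing}\label{sec:RO}
The regular open subsets of a topological space $X$ form a complete Boolean
algebra $\RO(X)$, in which the meet of a family is the interior of its
intersection. If every regular open set is closed, then $\RO(X)$ is the algebra
of clopen sets, with the usual finite set operations. For open $O\s X$, the
algebra $\RO(O)$ is isomorphic to the part of $\RO(X)$ below the interior of
$\overline O$. We will use genericity in the following form: if a member of a
generic filter is the union of a ground model family of conditions, then one of
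these conditions is in the filter.

A forcing is \emph{cone homogeneous} if any two conditions have extensions with
isomorphic cones. Then every sentence with ground model parameters is decided by
the trivial condition, and so $\HOD^{V[G]}\s V$.

\subsection{Coherent sequences of measures}
We need only a fragment of Mitchell's notion of coherence. Consider a sequence
$\U=\langle\U_\alpha\mid\alpha\leq\kappa\rangle$ in which $\U_\alpha$ is a
possibly empty set of measures on $\alpha$.

\begin{definition}
For measures $W,U$ on $\alpha$, write $W\lhd U$ if there are $W_\beta\in\U_\beta$,
defined for $U$-almost all $\beta<\alpha$, such that for every $A\s\alpha$,
\[A\in W\iff A\cap\beta\in W_\beta\text{ for $U$-almost all }\beta.\]
This relation depends only on $\U\restriction\alpha$. We call $\U$
\emph{linear} if, for each $\alpha$, any two distinct members of $\U_\alpha$ are
comparable under $\lhd$.
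\end{definition}

\begin{lemma}\label{lem:measures}
Let $\kappa$ be supercompact and $S$ the set of measurable cardinals below
$\kappa$. There is a linear sequence $\U$, all of whose measures concentrate on
$S$, such that for arbitrarily large beth fixed points $\theta$ some
$\theta$-supercompactness embedding $j\colon V\to M$ satisfies:
\begin{enumerate}
\item $j(\U)\restriction(\kappa+1)=\U$;
\item $j(\U)_\alpha=\emptyset$ whenever $\kappa<\alpha\leq\theta$;
\item $\kappa\in j(A)$ whenever $A\s\kappa$ belongs to every member of
$\U_\kappa$.
\end{enumerate}
In particular, $\U_\kappa\neq\emptyset$.
\end{lemma}

\begin{proof}
By Laver \cite{Lav78} there is $\ell\colon\kappa\to V_\kappa$ such that for each
beth fixed point $\theta>\kappa$ some $\theta$-supercompactness embedding $j$
satisfies
\begin{equation}\label{eq:laver}
j(\ell)(\kappa)=\theta\quad\text{and}\quad\kappa\in j(S).
\end{equation}
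(The second clause is automatic, since $V_\theta\s M$.)

Suppose that $\alpha\leq\kappa$ and $\U\restriction\alpha$ has been defined. A
\emph{chain} is a set of pairwise comparable measures on $\alpha$ that
concentrate on $S$. A chain $\mathcal C$ is \emph{saturated} if
$\bigcap\mathcal C\s U$ for every measure $U$ on $\alpha$ that concentrates on
$S$ and satisfies $W\lhd U$ for all $W\in\mathcal C$. Here
$\bigcap\emptyset=\mathcal P(\alpha)$. Start with the empty chain and keep adding
counterexamples to saturation, taking unions at limits. Each addition strictly
shrinks $\bigcap\mathcal C$, so we reach a saturated chain of size at most
$2^\alpha$. For $\alpha<\kappa$, let $\U_\alpha$ be such a chain if
$\ell[\alpha]\s V_\alpha$, and let it be empty otherwise.

Take $\theta$ and $j$ as in \eqref{eq:laver}. The sequence
$j(\U\restriction\kappa)$ extends $\U\restriction\kappa$, and its entries in
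$(\kappa,\theta]$ are empty because $j(\ell)(\kappa)=\theta$. Its entry
$\mathcal C$ at $\kappa$ is a saturated chain in $M$, and hence in $V$. The
measure $U=\{A\s\kappa\mid\kappa\in j(A)\}$ concentrates on $S$.

We claim that $W\lhd U$ for each $W\in\mathcal C$. For each $\beta<\kappa$ with
$\U_\beta\neq\emptyset$, fix a surjection
$g_\beta\colon\mathcal P(\beta)\to\U_\beta$. Then $W=j(g)_\kappa(D)$ for some
$D\s\kappa$. Put $W_\beta=g_\beta(D\cap\beta)$, which is defined for $U$-almost
all $\beta$. Applying $j$ to the sequence of the $W_\beta$ gives a sequence whose
entry at $\kappa$ is $W$. So $A\in W$ if and only if
$A\cap\beta\in W_\beta$ for $U$-almost all $\beta$, as claimed.

By saturation, $\bigcap\mathcal C\s U$. There is only a set of possible values
for $\mathcal C$, so one of them occurs for arbitrarily large $\theta$. Let
$\U_\kappa$ be that value.
\end{proof}

\section{The main forcing}\label{sec:forcing}

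\begin{setup}
From now on $\kappa$ is supercompact, and $S$ and $\U$ are as in
Lemma~\ref{lem:measures}.
\end{setup}

\subsection{The space of stems}

\begin{definition}
A \emph{stem} is a map $t$ from ordinals to ordinals such that $t(\xi)\geq\xi$
for all $\xi$ and the \emph{support} $\{\xi\mid t(\xi)\neq\xi\}$ is finite. We
identify $t$ with its restriction to its support. For infinite
$\delta\leq\kappa$, let $X_\delta$ be the set of stems that map $\delta+1$ into
itself and fix all larger ordinals. Put $X=X_\kappa$.
\end{definition}

Each $X_\delta$ has size $|\delta|$ and is a monoid under composition, which we
write as juxtaposition. For $\beta<\alpha$, let $e_{\beta\alpha}$ be the stem
that sends $\beta$ to $\alpha$ and fixes everything else. Then
$te_{\beta\alpha}$ agrees with $t$ except at $\beta$, where it takes the value
$t(\alpha)$. This is the move in which $\alpha$ passes its colour to $\beta$.
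We will use two relations:
\begin{align}
te_{\beta\alpha}&=e_{\beta\alpha}t
 &&\text{if $t\in X_\delta$ and $\delta<\beta<\alpha$,}\label{eq:far}\\
e_{\gamma\alpha}e_{\beta\alpha}&=e_{\beta\alpha}e_{\gamma\beta}
 &&\text{if $\gamma<\beta<\alpha$.}\label{eq:near}
\end{align}
In \eqref{eq:far} the two maps act on disjoint intervals. In \eqref{eq:near}
both sides send $\gamma$ and $\beta$ to $\alpha$ and fix everything else.

\begin{definition}
A set $O\s X_\delta$ is \emph{open} if for all $t\in O$, $\alpha\leq\delta$ and
$U\in\U_\alpha$,
\[\{\beta<\alpha\mid te_{\beta\alpha}\in O\}\in U.\]
This defines a topology on $X_\delta$. Let $\B_\delta=\RO(X_\delta)$. Our
forcing is $\B=\B_\kappa$.
\end{definition}

\begin{lemma}\label{lem:left}
Let $u\in X$. The map $t\mapsto ut$ is continuous from $X_\delta$ to $X$.
Moreover, if $O\s X$ is open, then so is $uO=\{ut\mid t\in O\}$.
\end{lemma}

\begin{proof}
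Both statements follow from $(ut)e_{\beta\alpha}=u(te_{\beta\alpha})$.
\end{proof}

\subsection{The Prikry property}
Think of a neighbourhood of $t$ as a condition with stem $t$. The next lemma,
applied to the Boolean value of a sentence, says that the sentence can be
decided without changing the stem.

\begin{lemma}[Prikry property]\label{lem:prikry}
Every regular open subset of $X_\delta$ is closed.
\end{lemma}

\begin{proof}
Let $O$ be regular open. Let $O^+$ consist of $O$ together with all
$t\in X_\delta$ for which there are $\alpha\leq\delta$ and $U\in\U_\alpha$ such
that $te_{\beta\alpha}\in O$ for $U$-almost all $\beta$. Every neighbourhood of
such a $t$ meets $O$, so $O^+\s\overline O$. We show that $O^+$ is open. Then
$O^+=O$ by regularity. Since the measures are ultrafilters, this says that the
complement of $O$ is open.

Let $t\in O^+$, $\eta\leq\delta$ and $W\in\U_\eta$. We need
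$te_{\gamma\eta}\in O^+$ for $W$-almost all $\gamma$. This is clear if $t\in O$.
Otherwise, fix $\alpha$ and $U\in\U_\alpha$ with
$Y=\{\beta<\alpha\mid te_{\beta\alpha}\in O\}\in U$. As $O$ is open, for each
$\beta\in Y$ we have
\[A_\beta=\{\gamma<\eta\mid te_{\beta\alpha}e_{\gamma\eta}\in O\}\in W.\]
If $W=U$ there is nothing to prove. By linearity, four cases remain.

\smallskip\noindent\textbf{Case 1: $\alpha<\eta$.}
By $\eta$-completeness, $W$-almost every $\gamma$ lies above $\alpha$ and in all
the $A_\beta$. For such $\gamma$ and all $\beta\in Y$, \eqref{eq:far} gives
$te_{\gamma\eta}e_{\beta\alpha}=te_{\beta\alpha}e_{\gamma\eta}\in O$. So $U$
witnesses that $te_{\gamma\eta}\in O^+$.

\smallskip\noindent\textbf{Case 2: $\eta<\alpha$.}
Since $2^\eta<\alpha$, there is $A\in W$ with $A_\beta=A$ for $U$-almost all
$\beta$. For $\gamma\in A$, \eqref{eq:far} gives
$te_{\gamma\eta}e_{\beta\alpha}=te_{\beta\alpha}e_{\gamma\eta}\in O$ for
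$U$-almost all $\beta$. Again $U$ is a witness.

\smallskip\noindent\textbf{Case 3: $\eta=\alpha$ and $U\lhd W$},
witnessed by measures $U_\gamma\in\U_\gamma$.
For $W$-almost all $\gamma$ we have $Y\cap\gamma\in U_\gamma$ and, by normality,
$\gamma\in A_\beta$ for all $\beta\in Y\cap\gamma$. For such $\gamma$ and
$\beta$, \eqref{eq:near} gives
$te_{\gamma\alpha}e_{\beta\gamma}=te_{\beta\alpha}e_{\gamma\alpha}\in O$. So
$U_\gamma$ witnesses that $te_{\gamma\alpha}\in O^+$.

\smallskip\noindent\textbf{Case 4: $\eta=\alpha$ and $W\lhd U$},
witnessed by measures $W_\beta\in\U_\beta$.
As $O$ is open, for $U$-almost all $\beta$ we have
\[D_\beta=\{\gamma<\beta\mid te_{\beta\alpha}e_{\gamma\beta}\in O\}\in W_\beta.\]
By normality there is $D\s\alpha$ with $D\cap\beta=D_\beta$ for $U$-almost all
$\beta$. Then $D\in W$. For $\gamma\in D$, \eqref{eq:near} gives
$te_{\gamma\alpha}e_{\beta\alpha}=te_{\beta\alpha}e_{\gamma\beta}\in O$ for
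$U$-almost all $\beta$. So $U$ witnesses that $te_{\gamma\alpha}\in O^+$.
\end{proof}

Thus $\B_\delta$ is the algebra of clopen subsets of $X_\delta$. By
Lemma~\ref{lem:left}, each $u\in X$ yields a Boolean homomorphism
\[h_u\colon\B\to\B_\delta,\qquad h_u(B)=\{t\in X_\delta\mid ut\in B\}.\]
The next lemma takes the place of the usual factorization and closure
arguments. It gives both cardinal preservation and supercompactness.

\begin{lemma}[Completeness]\label{lem:complete}
Suppose that $\omega\leq\delta\leq\lambda<\kappa$ and that
$\U_\alpha=\emptyset$ for all $\alpha\in(\delta,\lambda]$. Then
$h_u\colon\B\to\B_\delta$ preserves meets and joins of families of size at most
$\lambda$.
\end{lemma}

\begin{proof}
It suffices to treat meets. Let $\mathcal F\s\B$ have size at most $\lambda$,
and put $I=\bigcap\mathcal F$ and $O=\bigwedge h_u[\mathcal F]$. We must show
that $O\s h_u(\bigwedge\mathcal F)$, that is, that $uO$ lies in the interior of
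$I$. Let
\[N=\bigcup\{vO\mid v\in X\text{ and }vO\s I\}.\]
Then $uO\s N\s I$, so it is enough to show that $N$ is open in $X$.

Suppose that $vO\s I$, $t\in O$ and $U\in\U_\alpha$. If $\alpha\leq\delta$, then
for $U$-almost all $\beta$ we have $te_{\beta\alpha}\in O$, and so
$vte_{\beta\alpha}\in N$. Otherwise $\alpha>\lambda$. For each $r\in O$ and
$B\in\mathcal F$ we have $vr\in B$, so $vre_{\beta\alpha}\in B$ for $U$-almost
all $\beta$. There are at most $\lambda$ such pairs $(r,B)$. Hence $U$-almost
every $\beta$ lies above $\delta$ and works for all of them. For such $\beta$,
\eqref{eq:far} gives $(ve_{\beta\alpha})O\s I$, and therefore
$vte_{\beta\alpha}=(ve_{\beta\alpha})t\in N$.
\end{proof}

\begin{cor}\label{cor:cardinals}
$\B$ is $\kappa^+$-cc and preserves cardinals.
\end{cor}

\begin{proof}
Incompatible conditions are disjoint subsets of $X$, and $|X|=\kappa$. This gives
the chain condition. It remains to show that $\delta^+$ is preserved for each
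infinite cardinal $\delta<\kappa$.

Let $\dot f$ name a function on $\delta$, and suppose that some $B\neq\emptyset$
forces its range to be $\delta^+$. Pick $u\in B$, so that $\id\in h_u(B)$. For
each $\eta<\delta^+$ we have $B\leq\bigvee_{\xi<\delta}\bv{\dot f(\xi)=\eta}$. By
Lemma~\ref{lem:complete} with $\lambda=\delta$, one of the terms of this join has
nonempty image under $h_u$. So there are $\xi<\delta$ and $t\in X_\delta$ with
$ut\in\bv{\dot f(\xi)=\eta}$. The pair $(\xi,t)$ determines $\eta$, but there are
only $\delta$ such pairs. This is a contradiction.
\end{proof}

\subsection{The generic club}
For $\beta<\kappa$, let $K_\beta=\{t\in X\mid t(\beta)=\kappa\}$. This set is
clopen, since almost no move changes the value at $\beta$. Given a generic
$G\s\B$, put
\[C_G=\{\beta<\kappa\mid K_\beta\in G\}.\]

\begin{lemma}\label{lem:club}
$C_G$ is closed and unbounded in $\kappa$, and $C_G\setminus S$ is finite.
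\end{lemma}

\begin{proof}
If $t\in B\in\B$, then $te_{\beta\kappa}\in B\cap K_\beta$ for unboundedly many
$\beta<\kappa$, because $\U_\kappa\neq\emptyset$. By density, $C_G$ is unbounded.

For $A\s\kappa$, let $N(A)$ be the closed set of those $t\in X$ with
$t(\xi)\neq\kappa$ for all $\xi\in A$. If $N(A)$ is also open and belongs to $G$,
then $C_G\cap A=\emptyset$.

For $\gamma<\beta<\kappa$, the set $N([\gamma,\beta])$ is open. Indeed, let $t$
belong to it and let $U\in\U_\alpha$. If $\alpha\in[\gamma,\beta]$, then the move
from $t$ to $te_{\xi\alpha}$ copies a value other than $\kappa$. If not, then
$U$-almost every $\xi$ lies outside $[\gamma,\beta]$. Now let $\beta<\kappa$ be a
limit ordinal not in $C_G$. Since stems have finite support, $X\setminus K_\beta$
is the union of the sets $N([\gamma,\beta])$ for $\gamma<\beta$. One of these
sets is in $G$, so $\beta$ is not a limit point of $C_G$.

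Finally, for finite $a\s\kappa$, the set $N(\kappa\setminus(S\cup a))$ is open
because all the measures concentrate on $S$. These sets cover $X$, so one of them
is in $G$.
\end{proof}

\subsection{Relation with earlier constructions}\label{sec:relation}
The idea of hiding the club, by giving a generic club to every cardinal that
could have been one of its limit points, is not new. It is realized by Gitik's
iteration \cite{Git86}, which Ben-Neria and Unger \cite{BNU17} made homogeneous
by using nonstationary supports. In \cite{Git99} and \cite{BNU17} the club
itself is shot afterwards; another way of adding it appears in \cite{GJ22}.
Jakob, Kaplan and Poveda \cite{JKP26} extend Gitik's posets to Mitchell order
$\alpha^+$, and they incorporate products of club shootings into the iteration as
Prikry-type forcings. The measures used at each stage depend on the earlier
generic. Homogeneity therefore requires an inductive construction of
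isomorphisms that cohere with all the ultrapowers.

Here all the clubs are added at once, from ground model measures, and $\kappa$ is
treated like every other cardinal. There are no lifted measures, no fusion and
no club shooting, and $\GCH$ plays no role once $V=\gHOD$ holds.

Several ingredients are borrowed. Conditions that constrain all coordinates but
have a finite stem go back to Magidor \cite{Mag76}. The comparison of two
measures in Cases~3 and~4 of Lemma~\ref{lem:prikry} follows the proofs of the
Prikry property for Magidor and Radin forcing. Lemma~\ref{lem:measures}(3) is a
form of Mitchell's weak repeat point, and the measure in Section~\ref{sec:sc} is
modelled on the one obtained from such a point. See \cite[\S5]{Git10} for these
arguments. Lemma~\ref{lem:prikry} says that $X$ is extremally disconnected; for
the connection between such spaces and the Prikry property see Th\"ummel
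\cite{Thu06}. Finally, the strongest left invariant topology in which a given
ultrafilter converges is a familiar object in the theory of topologies on
groups; see \cite{Pro09}.

\section{Homogeneity}\label{sec:hom}

\begin{theorem}\label{thm:hom}
$\B$ is cone homogeneous. In particular, if $V=\gHOD$ and $G\s\B$ is generic,
then $\HOD^{V[G]}=V$.
\end{theorem}

\begin{proof}
Let $s_0\in B_0\in\B$ and $s_1\in B_1\in\B$. Let $E$ be the finite set
consisting of $\kappa$ and the points in the supports of $s_0$ and $s_1$. For
$\xi\leq\kappa$, let $\xi^*$ be the least member of $E$ that is at least $\xi$.
Consider
\[N=\{t\in X\mid t(\xi)\leq\xi^*\text{ for all }\xi\leq\kappa\}.\]
This set is open. Indeed, if $t\in N$ and $U\in\U_\alpha$, then $U$-almost every
$\beta$ satisfies $\beta^*=\alpha^*$, and for these $\beta$ we have
$(te_{\beta\alpha})(\beta)=t(\alpha)\leq\beta^*$.

Each $s_i$ is injective on each interval $[\xi,\xi^*]$, because it fixes
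$[\xi,\xi^*)$ pointwise and $s_i(\xi^*)\geq\xi^*$. For $t\in N$ the value
$t(\xi)$ lies in this interval. Hence $t\mapsto s_it$ is injective on $N$.

Let $O=\{t\in N\mid s_0t\in B_0\text{ and }s_1t\in B_1\}$. This is an open set
containing $\id$. By Lemma~\ref{lem:left}, $t\mapsto s_it$ is a homeomorphism
from $O$ onto the open set $s_iO\s B_i$. Therefore the closure of $s_iO$ is a
condition extending $B_i$, and the cone below it is isomorphic to $\RO(O)$ for
both $i=0$ and $i=1$.
\end{proof}

\section{Preserving $\HOD$-supercompactness}\label{sec:sc}

\begin{theorem}\label{thm:sc}
Assume $V=\gHOD$ and let $G\s\B$ be generic. Then $\kappa$ is
$\HOD$-supercompact in $V[G]$.
\end{theorem}

\begin{proof}
Throughout, $V_\alpha$ refers to the ground model. Fix $\theta>\kappa$ and
$j\colon V\to M$ as in Lemma~\ref{lem:measures}. In $M$, the space $j(X)$ is
built from the sequence $j(\U)$. By clause~(1) of that lemma, and since
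$V_\theta\s M$, the space $X_\kappa$ and the algebra $\B_\kappa$ built in $M$
from $j(\U)$ are our $X$ and $\B$. Let $e=e_{\kappa,j(\kappa)}\in j(X)$. By
clause~(2) and Lemma~\ref{lem:complete} applied in $M$, the homomorphism
\[h\colon j(\B)\to\B,\qquad h(B)=\{t\in X\mid et\in B\}\]
preserves joins of families of size at most $\theta$.

\smallskip\noindent\textbf{Claim.} \emph{$h(j(B))=B$ for every $B\in\B$.}

\smallskip
For $t\in X$ we have $j(t)e=et$. Indeed, both sides send $\xi\leq\kappa$ to
$t(\xi)$ if $t(\xi)<\kappa$ and to $j(\kappa)$ otherwise, and both fix the
ordinals above $\kappa$. Now let $t\in B$. Since $B$ is open,
$\{\beta<\kappa\mid te_{\beta\kappa}\in B\}$ belongs to every member of
$\U_\kappa$. By clause~(3), $et=j(t)e\in j(B)$. Thus $B\s h(j(B))$. The same
applies to $X\setminus B$, and the claim follows.

\smallskip
In $V[G]$, let $H=h^{-1}[G]$. This is an ultrafilter on $j(\B)$, and it contains
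$j[G]$ by the claim. Since $G$ is generic, $H$ has the following property.
\begin{itemize}
\item[$(*)$] If $\mathcal F\in M$ is a subset of $j(\B)$ of size at most $\theta$
and $\bigvee\mathcal F\in H$, then $\mathcal F$ meets $H$.
\end{itemize}

In $V$, let $Z$ be the set of all $x\in\mathcal P_\kappa(V_\theta)$ such that
$(x,\in)$ is isomorphic to $(V_\alpha,\in)$ for some $\alpha>0$. Then
$\sigma=j[V_\theta]$ belongs to $j(Z)$. In $V[G]$, define
\[\mathcal V=\{\dot Y_G\s Z\mid\bv{\sigma\in j(\dot Y)}\in H\},\]
where Boolean values are computed in $M$ and checks are omitted. Because
$j[G]\s H$, membership in $\mathcal V$ does not depend on the choice of the name,
and $\mathcal V$ is an ultrafilter on $Z$. It is fine, because $j(a)\in\sigma$
for each $a\in V_\theta$.

Let $f=\dot f_G$ be a function on $Z$. Suppose either that $f(x)\in x$ for all
$x$, or that $f$ maps into some $\gamma<\kappa$. In both cases $H$ contains
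\[\bv{j(\dot f)(\sigma)\in\sigma}
 =\bigvee_{a\in V_\theta}\bv{j(\dot f)(\sigma)=j(a)}.\]
By $(*)$, $f$ is constant on a set in $\mathcal V$. Hence $\mathcal V$ is normal
and $\kappa$-complete.

It follows that the ultrapower $i\colon V[G]\to M^*$ by $\mathcal V$ is a
$\theta$-supercompactness embedding for $\kappa$, in which the identity function
represents $i[V_\theta]$. By Theorem~\ref{thm:hom}, every $x\in Z$ is isomorphic
to a rank initial segment of $\HOD^{V[G]}$. By \L o\'s's theorem, $i[V_\theta]$
is isomorphic to a rank initial segment of $\HOD^{M^*}$. But it is also
isomorphic to $V_\theta$, and isomorphic transitive sets are equal. So
$\HOD^{M^*}$ and $V=\HOD^{V[G]}$ have the same sets of rank less than $\theta$.
Thus $i$ witnesses $\HOD$-supercompactness for every $\lambda\leq\theta$, and
$\theta$ can be taken arbitrarily large.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
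If $V=\gHOD$ fails, apply Lemma~\ref{lem:prep}. If $\GCH$ fails too, force it
beforehand, preserving the supercompactness of $\kappa$ \cite{Men76}. Only this
preliminary forcing of $\GCH$ can collapse cardinals. So we may assume that
$V=\gHOD$.

Let $G\s\B$ be generic. By Corollary~\ref{cor:cardinals} and
Theorems~\ref{thm:hom} and~\ref{thm:sc}, $V[G]$ has the same cardinals as $V$,
its $\HOD$ is $V$, and $\kappa$ is $\HOD$-supercompact in it. By
Lemma~\ref{lem:club}, a final segment $C$ of $C_G$ is a club contained in $S$.
Its members are cardinals that are measurable in $\HOD^{V[G]}$.

Let $\lambda>\kappa$ be regular and $0<\eta<\lambda$. In $V$, split
$(S^\lambda_\omega)^V$ into $\eta$ stationary sets. They remain stationary in
$V[G]$ by the $\kappa^+$-cc. Adding the rest of the ordinal definable set
$(S^\lambda_\omega)^{V[G]}$ to one piece gives a partition in $\HOD^{V[G]}$.
So the $\HOD$ hypothesis holds in $V[G]$.

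Finally, work in $V[G]$ and let $\delta<\kappa$. The first limit point of
$C\setminus\delta$ is a singular cardinal above $\delta$ that is regular in
$\HOD$. Also, no successor cardinal is measurable in $\HOD$, since $\HOD$ has the
same cardinals as the universe. Both alternatives of the HOD dichotomy fail, so
$\delta$ is not strongly compact. In particular, $\delta$ is not
$\HOD$-supercompact.
\end{proof}

\begin{remark}\label{rem:supercompact}
If $\GCH$ holds and $\kappa$ is extendible, then $C$ can be made to consist of
cardinals that are supercompact in $\HOD$. The only property of $S$ and $\ell$
used in the construction is that \eqref{eq:laver} can be met for arbitrarily
large beth fixed points $\theta$. So let $S$ now be the set of supercompact
cardinals below $\kappa$. Call $\alpha$ \emph{$\theta$-good} if some normal fine
measure on $\mathcal P_\alpha(\theta)$ concentrates on
$\{x\mid x\cap\alpha\in S\}$.

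The cardinal $\kappa$ is $\theta$-good for every $\theta\geq\kappa$. To see this,
take an elementary $k\colon V_\lambda\to V_{\lambda'}$ with critical point
$\kappa$ and $\theta+\omega<\lambda<k(\kappa)$. Since $S$ is the set of
supercompact cardinals of $V_\kappa$, and $\kappa$ is supercompact in
$V_{k(\kappa)}$, we have $\kappa\in k(S)$. So the measure derived from
$k[\theta]$ is as required. The proof of Lemma~\ref{lem:prep} lifts the given
embeddings, so in the prepared model $\kappa$ is still $\theta$-good for every
$\theta$, and the members of $S$ are still supercompact. Work in that model.

Following Menas, let $\ell(\alpha)$ be the least cardinal in $[\alpha,\kappa)$
for which $\alpha$ is not good, or $0$ if there is none. Let $\theta>\kappa$ be
a beth fixed point of cofinality $\kappa$. Among the ultrapowers
$j\colon V\to M$ witnessing that $\kappa$ is $\theta$-good, choose one with
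$j(\kappa)$ least. Then $\kappa\in j(S)$. In $M$, $\kappa$ is $\theta'$-good for
all $\theta'\in[\kappa,\theta)$, because $V_\theta\s M$. It is not $\theta$-good
in $M$: a witness would also be a witness in $V$, and its ultrapower would send
$\kappa$ below $((2^\theta)^+)^M<j(\kappa)$. Hence $j(\ell)(\kappa)=\theta$, and
\eqref{eq:laver} holds.
\end{remark}

\end{document}
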